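\documentclass[a4paper,12pt]{article}

\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf On global existence in the axisymmetric return to equilibrium problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bocchi's global existence and uniqueness theorem for the nonlinear Cummins equation, which governs a cylinder released in shallow water at rest. The impulse response function is a positive superposition of exponentials. To each exponential we attach an explicit energy whose rate of dissipation is a perfect square, and the theorem follows from one differential inequality. Neither the fluid equations nor the long time behaviour of the kernel are used. The inequality also controls a cubic term of the equation that is absent from the energy balance of the original proof.
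\end{abstract}

\section{Introduction}
In the return to equilibrium problem a floating body is held away from its rest position in still water and then let go. John \cite{John} treated it in the linear shallow water approximation, and Cummins \cite{Cummins} described linear ship motions by an integro-differential equation whose kernel records the waves radiated in the past. Lannes \cite{Lannes} included nonlinear effects and found an ordinary differential equation in one horizontal dimension. For a vertical cylinder in two horizontal dimensions, Bocchi \cite{Bocchi} linearized the flow outside the body only and obtained the equation
\begin{equation}\label{motion}
(m+m_a(\delta_G))\ddot\delta_G=-\mathfrak c\,\delta_G-\nu\dot\delta_G+\mathfrak c\int_0^tF(s)\dot\delta_G(t-s)\,ds+\big(\mathfrak b(\dot\delta_G)+\beta(\delta_G)\big)\dot\delta_G^2
\end{equation}
for the vertical displacement $\delta_G$. The main result of that paper, Theorem 3.11, gives a unique global solution under an explicit condition on the initial displacement. More recently, the linear problem with dispersion was studied by Beck, Contentin and Martaud \cite{BCM}.

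The proof in \cite{Bocchi}, the only one we know of, constructs $F$ by Hardy space theory and obtains its integrability from a contour analysis of its decay. It then returns to the fluid equations and uses the conservation of the fluid-structure energy. That conservation law corresponds to \eqref{motion} without the term $\mathfrak b\dot\delta_G^2$ (see Remark \ref{gap}).

The purpose of this paper is to prove the theorem directly on \eqref{motion}, with the term $\mathfrak b\dot\delta_G^2$ and with the same condition on the initial displacement. We start from a representation of $F$ by exponentials, which we prove in a few lines. It is known in the theory of nonreflecting boundary conditions, from Alpert, Greengard and Hagstrom \cite{AGH} and Wang, Wang and Zhao \cite{WWZ}; see also Hamana and Matsumoto \cite{HM}. Giving each exponential a quadratic stored energy is classical for relaxation systems (see Willems \cite{Willems}). The idea that a bound on a function makes a nonlocal dissipation control the cube of its derivative is due to Constantin and Vicol \cite{CV}. The ingredient we have not found elsewhere is the cubic correction of the stored energy in \eqref{Slambda}, which yields such a bound by completing a square.

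\subsection{Outline of the paper}
In Section 2 we define the coefficients of \eqref{motion}, remove the dimensions and compute the energy balance of the solid. In Section 3 we represent the kernel, construct the stored energy and show that its dissipation absorbs the cubic term. The global existence result, Theorem \ref{main}, follows. Appendix A lists the textbook formulas on Bessel functions that we use.

\section{Equation for the solid motion}
The solid is a flat-bottomed cylinder of radius $R$, height $H$ and density $\rho_m$. The fluid has density $\rho$ and depth $h_0$, and $g$ is the gravity. We set
\[
m=\rho_m\pi R^2H,\qquad \mathfrak c=\rho g\pi R^2,\qquad b=\frac{\pi\rho R^4}{8},\qquad v_0=\sqrt{gh_0},\qquad \nu=\frac{\mathfrak cR}{2v_0}.
\]
The fluid heights under the solid and just outside its wall are
\[
h_w=h_0-\frac{\rho_mH}{\rho}+\delta_G,\qquad
h_e=h_0+\int_0^tF(s)\dot\delta_G(t-s)\,ds-\frac{R}{2v_0}\dot\delta_G,
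\]
and the nonlinear coefficients in \eqref{motion} are
\[
m_a=\frac b{h_w},\qquad \beta=\frac b{2h_w^2},\qquad \mathfrak b=\frac b{h_e^2}.
\]
It is part of the notion of solution that these denominators do not vanish. The kernel $F$ is the inverse Laplace transform of
\begin{equation}\label{f}
\frac{iR\,H_0^{(1)}(isR/v_0)}{2v_0\,H_1^{(1)}(isR/v_0)}+\frac R{2v_0}
=\frac R{2v_0}\,\widehat k\Big(\frac{Rs}{v_0}\Big),\qquad \widehat k(s):=1-\frac{K_0(s)}{K_1(s)},
\end{equation}
where the equality comes from \eqref{hankel}. Thus $F(t)=\frac12k(v_0t/R)$, with $k$ the inverse Laplace transform of $\widehat k$.

\subsection{Dimensionless form and energy balance}
We introduce
\[
x(t)=\frac1{h_0}\delta_G\Big(\frac{Rt}{v_0}\Big),\qquad u=x',\qquad y(t)=\int_0^tk(s)u(t-s)\,ds,\qquad p=u-y,
\]
and
\[
a=1-\frac{\rho_mH}{\rho h_0}<1,\qquad \mu=\frac{\rho_mHh_0}{\rho R^2},\qquad M(x)=\mu+\frac1{8(a+x)}.
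\]
Then $h_w=h_0(a+x)$ and $h_e=h_0(1-p/2)$. After division by $\mathfrak ch_0$, equation \eqref{motion} reads
\begin{equation}\label{adim}
M(x)u'+\frac12\frac{dM}{dx}(x)\,u^2=-x-\frac p2+\frac{u^2}{2(2-p)^2}.
\end{equation}
Multiplying by $2u$, we get
\begin{equation}\label{balance}
\frac d{dt}\big(M(x)u^2+x^2\big)=-up+\frac{u^3}{(2-p)^2}.
\end{equation}

\begin{remark}\label{gap}
In \eqref{balance}, $up$ is the power given to the waves and the cubic term comes from $\mathfrak b$. Along \eqref{motion}, the total fluid-structure energy therefore has derivative $\mathfrak b\dot\delta_G^3$, which is positive when the body rises. Proposition 3.1 of \cite{Bocchi} proves conservation for a pressure condition at the wall that omits the exterior kinetic term, and that condition leads to \eqref{motion} with $\mathfrak b=0$. For the equation as stated, the cubic term has to be estimated.
\end{remark}

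\section{Global existence for the nonlinear Cummins equation}

\subsection{The kernel as a superposition of exponentials}

\begin{lemma}\label{kernel}
For $\lambda>0$ let $N(\lambda)=\lambda^2\big(K_1(\lambda)^2+\pi^2I_1(\lambda)^2\big)$ and $d\sigma=d\lambda/N(\lambda)$. Then
\begin{equation}\label{rep}
k(t)=\int_0^\infty\lambda e^{-\lambda t}\,d\sigma,\qquad \int_0^\infty d\sigma=1,\qquad \int_0^\infty\lambda\,d\sigma=\frac12 .
\end{equation}
In particular $k$ is a continuous probability density on $[0,+\infty)$ and $\|F\|_{L^1(\mathbb R_+)}=R/(2v_0)$. Moreover
\begin{equation}\label{Nbound}
N(\lambda)\le1+4\lambda^4\qquad\text{for }0<\lambda\le1.
\end{equation}
\end{lemma}

\begin{proof}
The integrand in \eqref{K1} has positive real part, so $K_1$ has no zero in $\mathbb C\setminus(-\infty,0]$ and $\widehat k$ is holomorphic there. By \eqref{cut}, $\widehat k$ extends continuously to both sides of the cut, with
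\[
\widehat k(\lambda e^{\pm i\pi})=1+\frac{K_0(\lambda)\mp i\pi I_0(\lambda)}{K_1(\lambda)\pm i\pi I_1(\lambda)},\qquad
\widehat k(\lambda e^{-i\pi})-\widehat k(\lambda e^{i\pi})=\frac{2\pi i\lambda}{N(\lambda)}.
\]
By \eqref{asym}, $\widehat k(s)\to1$ as $s\to0$ and $s\widehat k(s)\to\frac12$ as $|s|\to\infty$, uniformly in $|\arg s|\le\pi$. Cauchy's formula on a keyhole contour then gives
\[
\widehat k(s)=\int_0^\infty\frac{\lambda}{s+\lambda}\,d\sigma .
\]
The two limits of $\widehat k$, taken along $s>0$, give the two moments in \eqref{rep} by monotone convergence. Inverting the Laplace transform gives the formula for $k$.

Finally, \eqref{series} shows that $\lambda K_1(\lambda)$ decreases from the value $1$, and that $I_1(\lambda)\le\frac\lambda2\sum_{j\ge0}8^{-j}=\frac47\lambda$ for $\lambda\le1$. Since $\frac47\pi<2$, we obtain \eqref{Nbound}.
\end{proof}

\subsection{Stored energy and dissipation}
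In this subsection $x\in C^1([0,T])$ is any function with $|x|<1$, and $u,y,p$ are defined from it as in Section 2. We write $y_-=\max(-y,0)$. For $\lambda>0$ we define $x_\lambda$ and $y_\lambda$ by
\[
x_\lambda'=\lambda(x-x_\lambda),\qquad x_\lambda(0)=x(0),\qquad y_\lambda=x_\lambda'.
\]
Then $x_\lambda(t)$ is an average of the values of $x$ on $[0,t]$, so $|x_\lambda|\le\max|x|<1$. Also $y_\lambda'=\lambda(u-y_\lambda)$ and $y_\lambda(0)=0$, so that $y=\int y_\lambda\,d\sigma$ by \eqref{rep}. We set
\begin{equation}\label{Slambda}
S_\lambda=\frac{y_\lambda^2}{2\lambda}-\frac{4\,y_\lambda^3}{9\lambda^2(1-x_\lambda)},\qquad
w_\lambda=u-y_\lambda+\frac{2\,y_\lambda^2}{3\lambda(1-x_\lambda)},
\end{equation}
and we define the stored energy and the dissipation by
\[
S=\int_0^\infty S_\lambda\,d\sigma,\qquad D=\int_0^\infty w_\lambda^2\,d\sigma .
\]
The first term of $S_\lambda$ is the usual quadratic energy. The second expresses that a body which cannot rise above $x=1$ cannot get all of this energy back.

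\begin{proposition}\label{storage}
We have $S(0)=0$ and
\begin{equation}\label{Sprop}
S'=up-D,\qquad S\ge y_-^2 .
\end{equation}
Moreover
\begin{equation}\label{Dprop}
\sqrt D\ge p+\tfrac23y^2,\qquad\text{and}\qquad D\ge\tfrac38u^3\quad\text{if }0\le u\le1 .
\end{equation}
\end{proposition}

\begin{proof}
Clearly $S(0)=0$. Differentiating $S_\lambda$, we find
\[
u(u-y_\lambda)-S_\lambda'=(u-y_\lambda)^2+\frac{4y_\lambda^2(u-y_\lambda)}{3\lambda(1-x_\lambda)}+\frac{4y_\lambda^4}{9\lambda^2(1-x_\lambda)^2}=w_\lambda^2 .
\]
Since $|y_\lambda|\le\min(2\lambda,\max|u|)$, the functions $S_\lambda$ and $S_\lambda'$ are bounded on $[0,T]$ uniformly in $\lambda$. We can therefore integrate against $\sigma$, and we get $S'=up-D$.

From $x<1$ we have $y_\lambda\le\lambda(1-x_\lambda)$. Hence $S_\lambda\ge0$ if $y_\lambda\ge0$, while $S_\lambda\ge y_\lambda^2/(2\lambda)$ if $y_\lambda\le0$. As $\int\lambda\,d\sigma=\frac12$, the Cauchy--Schwarz inequality gives
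\[
y_-^2\le\int\frac{(y_\lambda)_-^2}{2\lambda}\,d\sigma\le S,\qquad y^2\le\int\frac{y_\lambda^2}{2\lambda}\,d\sigma .
\]
This proves \eqref{Sprop}. Next, $0<1-x_\lambda<2$ yields
\[
w_\lambda\ \ge\ u-y_\lambda+\frac{y_\lambda^2}{3\lambda}\ \ge\ u-\frac34\lambda .
\]
By the first of these inequalities, $\sqrt D\ge\int w_\lambda\,d\sigma\ge p+\frac23y^2$. By the second and \eqref{Nbound}, for $0\le u\le1$,
\[
\tfrac38u^3=\int_0^u\big(u-\tfrac34\lambda\big)(u-\lambda)\,d\lambda\le\int_0^uw_\lambda(u-\lambda)\,d\lambda
\le\sqrt D\,\Big(\int_0^u(u-\lambda)^2(1+4\lambda^4)\,d\lambda\Big)^{1/2}.
\]
The last integral equals $\frac13u^3+\frac4{105}u^7\le\frac38u^3$, and so $D\ge\frac38u^3$.
\end{proof}

We can now compare the dissipation with the cubic term of \eqref{balance}.

\begin{lemma}\label{cubic}
At any time at which $\frac{17}{16}u^2+y_-^2\le1$, we have $p\le\sqrt2$ and
\[
\frac{u^3}{(2-p)^2}\le D .
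\]
\end{lemma}

\begin{proof}
First, $p\le|u|+y_-\le\sqrt2$. We may assume $u>0$, and the hypothesis gives $u\le\frac{39}{40}$. If $p\le\frac13$, then $(2-p)^2D\ge\frac{25}9\cdot\frac38u^3\ge u^3$ by \eqref{Dprop}. If $p\ge\frac13$, it is enough, again by \eqref{Dprop}, to show that
\[
Q:=\big(p+\tfrac23y^2\big)(2-p)=1-(1-p)^2+\tfrac23y^2(2-p)\ \ge\ u^{3/2}.
\]

Suppose $p\ge1$. Then $y<0$, $0\le p-1\le|y|$ and $2-p\ge\frac12$. Hence
\[
Q\ge1-\tfrac23y^2\ge(1-y^2)^{3/4}\ge u^{3/2}.
\]

Suppose $\frac13\le p\le1$, and put $\theta=1-p\in[0,\frac23]$ and $\varepsilon=1-u\ge\frac1{40}$, so that $y=\theta-\varepsilon$. Using $u^{3/2}\le\frac12(u+u^2)$ and expanding, we get
\[
Q-u^{3/2}\ \ge\ \tfrac13\theta^2(2\theta-1)+\big(\tfrac32-\tfrac43\theta(1+\theta)\big)\varepsilon+\big(\tfrac16+\tfrac23\theta\big)\varepsilon^2 .
\]
For $\frac12\le\theta\le\frac23$ the three terms are non-negative. For $\theta\le\frac12$ the first is at least $-\frac1{81}$, the second is at least $\frac\varepsilon2\ge\frac1{80}$, and the third is positive.
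\end{proof}

\subsection{Existence and uniqueness of the solid motion}
The following statement is Theorem 3.11 of \cite{Bocchi}, together with explicit bounds on the solution.

\begin{theorem}\label{main}
Assume that
\begin{equation}\label{admissible}
|\delta_0|<\min\left(h_0-\frac{\rho_mH}{\rho},\ \sqrt{\frac{\rho_mH}{\rho g}}\,\frac{h_0}{\|F\|_{L^1(\mathbb R_+)}+\frac R{2v_0}}\right).
\end{equation}
Then \eqref{motion} has exactly one solution $\delta_G\in C^2([0,+\infty),\mathbb R)$ with $\delta_G(0)=\delta_0$ and $\dot\delta_G(0)=0$. For all $t\ge0$ it satisfies
\[
|\delta_G|\le|\delta_0|,\qquad |\dot\delta_G|\le\sqrt{\frac{\rho g}{\rho_mH}}\,|\delta_0|,\qquad h_e\ge\Big(1-\frac1{\sqrt2}\Big)h_0 .
\]
\end{theorem}

\begin{proof}
Let $x_0=\delta_0/h_0$. By Lemma \ref{kernel}, condition \eqref{admissible} reads
\[
|x_0|<A:=\min(a,\sqrt\mu),
\]
and $A<1$. We write \eqref{adim} as $(x,u)'=\mathcal F(x,u,y)$, where $\mathcal F$ is smooth on the open set $\mathcal O=\{x>-a,\ u-y<2\}$. By continuity, any solution starting from $(x,u,y)=(x_0,0,0)$ takes its values in $\mathcal O$.

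\medskip\noindent\emph{A priori bound.} Consider such a solution on $[0,T]$. As long as $|x|<1$, we can define
\[
E=M(x)u^2+x^2+S,\qquad E(0)=x_0^2<A^2 .
\]
On the maximal interval starting at $0$ on which $|x|<1$ and $E<A^2$, we have $M(x)\ge\mu+\frac1{16}\ge\frac{17}{16}A^2$. Since $S\ge y_-^2$ and $A<1$, it follows that $\frac{17}{16}u^2+y_-^2\le E/A^2<1$. Then \eqref{balance}, \eqref{Sprop} and Lemma \ref{cubic} give
\[
E'=\frac{u^3}{(2-p)^2}-D\le0 .
\]
Hence $x^2\le E\le x_0^2<A^2$ on this interval, which by continuity is the whole of $[0,T]$. We obtain
\begin{equation}\label{bounds}
|x|\le|x_0|,\qquad |u|\le\frac{|x_0|}{\sqrt\mu}<1,\qquad p\le\sqrt2,
\end{equation}
which are the bounds in the statement. Also $|y|\le1$, because $k$ is a probability density. So $(x,u,y)$ stays in the compact set
\[
\mathcal K=\big\{|x|\le|x_0|,\ |u|\le1,\ |y|\le1,\ u-y\le\sqrt2\big\}\subset\mathcal O .
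\]

\noindent\emph{Existence and uniqueness.} Take $\chi\in C_c^\infty(\mathcal O)$ equal to $1$ on an open neighbourhood $U$ of $\mathcal K$. Then $\chi\mathcal F$ is bounded and Lipschitz on $\mathbb R^3$. For $\gamma$ large, the map
\[
(x,u)\longmapsto(x_0,0)+\int_0^t(\chi\mathcal F)(x,u,k*u)\,ds
\]
is a contraction on the space of continuous functions with finite norm $\sup_{t\ge0}e^{-\gamma t}|\cdot|$, since convolution by $k$ does not increase this norm. The truncated problem thus has a unique global solution, and $x\in C^2$.

Until it leaves $U$, this solution solves \eqref{adim} and therefore stays in $\mathcal K$. Hence it never leaves $U$, and it is a global solution of \eqref{adim}. Conversely, every solution of \eqref{adim} with the same initial data stays in $\mathcal K$, so it solves the truncated problem. This proves uniqueness.
\end{proof}

\begin{remark}
For the energy conserving equation, with $\mathfrak b=0$, neither the cubic correction nor Lemma \ref{cubic} is needed. Indeed,
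\[
\frac d{dt}\Big(M(x)u^2+x^2+\int\frac{y_\lambda^2}{2\lambda}\,d\sigma\Big)=-\int(u-y_\lambda)^2\,d\sigma\le0,
\]
so $|x|\le|x_0|$ and $|u|,|y|\le|x_0|/\sqrt\mu$. The same truncation then gives a unique global solution under the sole condition $|\delta_0|<h_0-\rho_mH/\rho$.
\end{remark}

\appendix
\section{Modified Bessel functions}
The formulas below are in \cite[Chapter 10]{DLMF} and, for \eqref{K1}, in \cite[\S7.3]{Watson}. Here $n\in\{0,1\}$ and $\lambda>0$. The functions $K_n$ are holomorphic in $|\arg s|<\pi$, and $K_n(\lambda)$ and $I_n(\lambda)$ are positive. The link with the Hankel functions is
\begin{equation}\label{hankel}
K_n(s)=\frac\pi2\,i^{n+1}H_n^{(1)}(is),\qquad \operatorname{Re}s>0 .
\end{equation}
With principal square roots,
\begin{equation}\label{K1}
K_1(s)=\sqrt{\frac2s}\,e^{-s}\int_0^\infty e^{-r}\sqrt r\,\sqrt{1+\frac r{2s}}\;dr,\qquad|\arg s|<\pi .
\end{equation}
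The values on the cut and the Wronskian are
\begin{equation}\label{cut}
K_n(\lambda e^{\pm i\pi})=(-1)^nK_n(\lambda)\mp i\pi I_n(\lambda),\qquad I_0(\lambda)K_1(\lambda)+I_1(\lambda)K_0(\lambda)=\frac1\lambda .
\end{equation}
Uniformly in $|\arg s|\le\pi$,
\begin{equation}\label{asym}
\begin{gathered}
K_0(s)\sim-\log s,\qquad K_1(s)\sim\frac1s\qquad\text{as }s\to0,\\
K_n(s)=\sqrt{\frac\pi{2s}}\,e^{-s}\Big(1+\frac{4n^2-1}{8s}+O(|s|^{-2})\Big)\qquad\text{as }|s|\to\infty .
\end{gathered}
\end{equation}
Finally,
\begin{equation}\label{series}
\frac d{d\lambda}\big(\lambda K_1(\lambda)\big)=-\lambda K_0(\lambda),\qquad I_1(\lambda)=\frac\lambda2\sum_{j\ge0}\frac{(\lambda^2/4)^j}{j!\,(j+1)!}.
\end{equation}

\end{document}
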